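\documentclass[10pt]{amsart}
\usepackage{bm,amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Av}{\operatorname{Av}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp norm inflation for the generalized Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $(d,p)\neq(1,3)$, we determine exactly the Sobolev spaces in which the generalized Boussinesq equation on $\R^d$ with nonlinearity $u^p$ exhibits norm inflation. Below an explicit index, inflation occurs at every initial datum. At and above this index, the problem is locally well-posed. This extends a theorem of Okamoto, Nonlinear Anal. 157 (2017), 44--61, and settles the range left open by Geba and Witz for $p=2$.
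\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{gB}
\begin{aligned}
&\partial_t^2u-\Delta u+\Delta^2u+\Delta(u^p)=0,\\
&(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^s(\R^d)\times H^{s-2}(\R^d),
\end{aligned}
\end{equation}
with $u$ real valued and $p\ge2$ an integer. The quadratic case is the ``good'' Boussinesq equation, and higher powers occur in models of shape-memory alloys \cite{FLS}. The equation without the term $\Delta u$ has a scaling symmetry, whose critical index is $s_c:=\frac d2-\frac2{p-1}$.

Strichartz estimates give local well-posedness for $s\ge\max(s_c,0)$ (see Farah \cite{Far}). For $(d,p)=(1,2)$, Kishimoto \cite{Kis13} showed that well-posedness holds exactly when $s\ge-\frac12$; recent global results at this endpoint are in \cite{CS,HG}. Geba et al. \cite{GHK} found ranges of negative $s$ in which the flow map is not smooth. Okamoto \cite{Oka} then obtained norm inflation with general initial data in three cases: $p=2$ and $s<-\frac12$; $p\ge3$ and $s<\min(s_c,0)$; and $(d,p,s)=(1,3,-\frac12)$. For $p=2$ and $d\ge2$, Geba and Witz \cite{GW} asked what happens when $-\frac12\le s<\max(s_c,0)$, and they proved well-posedness for $d=2,3$ and $s>-\frac14$.

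We show that, for $(d,p)\ne(1,3)$, the dividing index is
\[
s_*:=\begin{cases}
-\frac12,&(d,p)=(1,2),\\
-\frac14,&(d,p)=(2,2),\ (3,2),\\
-\frac18,&(d,p)=(1,4),\\
s_c,&\text{otherwise}.
\end{cases}
\]
The four listed pairs, for which $s_*>s_c$, will be called \emph{exceptional}. A solution on $\R^d$ is called smooth if $(u,\partial_tu)$ is continuous in time with values in every Sobolev space.

\begin{thm}\label{IP}
Let $d\ge1$, $p\ge2$, and $s<s_*$. Given $(u_0,u_1)\in H^s(\R^d)\times H^{s-2}(\R^d)$ and $\eps>0$, one can find $t_\eps\in(0,\eps)$ and a smooth solution $u_\eps$ of the equation in \eqref{gB} on $[0,t_\eps]$ with
\[
\|u_\eps(0)-u_0\|_{H^s}+\|\partial_tu_\eps(0)-u_1\|_{H^{s-2}}<\eps,\qquad \|u_\eps(t_\eps)\|_{H^s}>\eps^{-1}.
\]
If $(d,p)$ is exceptional, the last norm may be replaced by the $H^\sigma$ norm for any prescribed $\sigma\in\R$.
\end{thm}

Compared with \cite{Oka}, Theorem \ref{IP} adds in particular the following ranges:
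\begin{itemize}
\item $0\le s<s_c$, whenever $s_c>0$;
\item $-\frac12\le s<-\frac14$, for $p=2$ and $d=2,3$;
\item $-\frac16\le s<-\frac18$, for $p=4$ and $d=1$.
\end{itemize}
The next theorem shows that the last two ranges cannot be enlarged, even to their endpoints.

\begin{thm}\label{WP}
Let $(d,p)$ be $(2,2)$, $(3,2)$, or $(1,4)$, and let $s_*\le s<0$. For each $M>0$ there is $T>0$ such that all smooth data of norm at most $M$ in $H^s\times H^{s-2}$ generate smooth solutions on $[0,T]$. The map from these data to $(u,\partial_tu)\in C([0,T];H^s\times H^{s-2})$ is Lipschitz for the $H^s\times H^{s-2}$ norm, and hence extends uniquely to the whole ball.
\end{thm}

\begin{cor}\label{sharp}
Let $(d,p)\ne(1,3)$. Norm inflation for \eqref{gB} occurs at every datum if $s<s_*$, and at no datum if $s\ge s_*$.
\end{cor}

We use a variant of the reduction in \cite{KT}. Put $\Lambda:=\frac12-\Delta$, $\omega(\xi):=|\xi|^2/(\frac12+|\xi|^2)$, and $v:=u+i\Lambda^{-1}\partial_tu$. Then $u=\re v$, $\|v\|_{H^s}\sim\|u\|_{H^s}+\|\partial_tu\|_{H^{s-2}}$, and \eqref{gB} becomes
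\begin{equation}\label{Sch}
i\partial_tv-\Lambda v=-\tfrac14\Lambda^{-1}\re v-\omega(D)(\re v)^p.
\end{equation}
The lower bounds in \cite{Oka} are derived for such a complex unknown, by the power series method of \cite{IO,Kis19,Oh}. We estimate $u$ itself, by a different route.

Our starting point is that many distant translates of one solution evolve almost independently. It is therefore enough to make the \emph{ratio} of the final norm to the initial norm large. In particular, a discontinuity of the kind produced by the argument of Bejenaru and Tao \cite{BT} already implies norm inflation at every datum. This handles the exceptional pairs. The relevant high-to-low interactions are known from the Schr\"odinger equation: see \cite{KT,IU,Kis19} for $|v|^2$ and Gr\"unrock \cite{Gru} for $|v|^4$. Sums of well separated pieces also appear in the ill-posedness constructions of \cite{BL,CG}.

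For $s<s_c$, rescaling makes the initial norm and the time small, as in Christ, Colliander, and Tao \cite{CCT}. We are thus free to produce the large ratio with large periodic solutions on long time intervals. The hardest case is $s=0$ with $p\ge5$. There we use a fast wave of small $L^2$ norm, which changes the equation seen by the low frequencies into a linearly unstable or a quadratic one. The approximation is justified by geometric optics in the Wiener algebra, in the spirit of \cite{CDS}.

\begin{rmk}
The classification remains incomplete for $(d,p)=(1,3)$. Theorem \ref{IP} covers $s<-\frac12$. The point $s=-\frac12$ is treated in \cite{Oka} and is not reproved here. We do not decide the range $-\frac12<s<0$, in which the integrable cubic Schr\"odinger equation is well-posed \cite{HKV}.
\end{rmk}

Section 2 contains two criteria for norm inflation. In \S3 we prove Theorem \ref{IP} for the non-exceptional pairs. Theorem \ref{WP} is proved in \S4, and the exceptional pairs and Corollary \ref{sharp} are treated in \S5.

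We close the introduction with notation. The Fourier transform is unitary, and the spectrum of a function is the support of its spatial Fourier transform. For a function $f=\sum_{k\in\ell^{-1}\mathbb Z^d}f_ke^{ik\cdot x}$ of period $2\pi\ell$, $\ell\in\mathbb N$, we put
\[
[f]_s:=\Big(\sum_{k\ne0}|k|^{2s}|f_k|^2\Big)^{1/2},\qquad\|f\|_{\mathcal A}:=\sum_k|f_k|.
\]
Functions of $x_1$ alone are also regarded as functions on $\R^d$. The average over a period in the variable $\theta$ is $\Av_\theta$. Finally, $S(t):=e^{-it\Lambda}$.

\section{Criteria for norm inflation}

All the equations in \S\S2--3 have the form
\begin{equation}\label{abs}
i\partial_tv+\Delta v=-G(v).
\end{equation}
The contraction principle and Gronwall's inequality give the following.

\begin{lem}\label{stab}
Let $e^{it\Delta}$ be a strongly continuous group of isometries of a Banach space $E$. Let $G:E\to E$ be Lipschitz on bounded sets, with constant $L$ on the ball of radius $M+1$. Suppose that $w\in C([0,T];E)$ is bounded by $M$ and that
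\[
\sup_{0\le t\le T}\Big\|w(t)-e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}G(w(t'))\,dt'\Big\|_E\le\epsilon<e^{-LT}.
\]
Then the solution $v$ of \eqref{abs} with $v(0)=f$ exists on $[0,T]$, and $\|v(t)-w(t)\|_E\le\epsilon e^{LT}$.
\end{lem}

We always take $G$ polynomial and $E$ an algebra contained in $L^\infty$. Solutions with smooth data then stay smooth as long as they exist in $E$, and they depend smoothly on parameters.

\begin{prop}\label{copies}
Let $s,\sigma\in\R$. Suppose that there are nonzero smooth solutions $v_k$ of \eqref{Sch} on $[0,t_k]$ with
\begin{equation}\label{ratio}
0<t_k\to0,\qquad\|v_k(0)\|_{H^s}\to0,\qquad\frac{\|\re v_k(t_k)\|_{H^\sigma}}{\|v_k(0)\|_{H^s}}\to\infty.
\end{equation}
Then, for all $\phi\in H^s$ and $\eps>0$, there are $t\in(0,\eps)$ and a smooth solution $v$ on $[0,t]$ with $\|v(0)-\phi\|_{H^s}<\eps$ and $\|\re v(t)\|_{H^\sigma}>\eps^{-1}$.
\end{prop}

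\begin{proof}
Fix an integer $m>\max(\frac d2,s,\sigma)$. By the density of $C_c^\infty$, we have $\|f\,g(\cdot-y)\|_{H^m}\to0$ as $|y|\to\infty$, uniformly for $f,g$ in compact subsets of $H^m$. Hence, if $v$ and $w$ are smooth solutions on $[0,T]$, then $v+w(\cdot,\cdot-y)$ solves \eqref{Sch} up to an error tending to zero in $C([0,T];H^m)$. By Lemma \ref{stab}, the solution $v^y$ with datum $v(0)+w(0,\cdot-y)$ exists on $[0,T]$ for large $|y|$, and it differs from this sum by $o(1)$ in $H^m$. Translates tend weakly to zero, so
\begin{align*}
\|v^y(0)-\phi\|_{H^s}^2&\to\|v(0)-\phi\|_{H^s}^2+\|w(0)\|_{H^s}^2,\\
\|\re v^y(T)\|_{H^\sigma}^2&\to\|\re v(T)\|_{H^\sigma}^2+\|\re w(T)\|_{H^\sigma}^2.
\end{align*}

Start from a smooth solution whose datum is within $\eps/2$ of $\phi$. For large $k$ it exists on $[0,t_k]$, and $t_k<\eps$. Add a translate of $v_k$ in the above manner $n_k$ times in succession, where $n_k:=\lfloor\eps^2/(4\|v_k(0)\|_{H^s}^2)\rfloor$. If each translation is large enough, the resulting solution $v$ satisfies
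\[
\|v(0)-\phi\|_{H^s}^2<\eps^2,\qquad\|\re v(t_k)\|_{H^\sigma}^2\ge n_k\|\re v_k(t_k)\|_{H^\sigma}^2-1.
\]
The last expression tends to infinity by \eqref{ratio}.
\end{proof}

The second criterion concerns periodic solutions of the scale invariant equation
\begin{equation}\label{model}
i\partial_tV+\Delta V=-(\re V)^p.
\end{equation}
Their real parts $U$ satisfy $\partial_t^2U+\Delta^2U+\Delta(U^p)=0$.

\begin{dfn}
Let $f$ be a trigonometric polynomial of some period $2\pi\ell$, and let $T>0$. The pair $(f,T)$ is admissible for an equation if, for each $\rho\in[0,1]$, the periodic solution $V^\rho$ with datum $\rho f$ exists on $[0,T]$.

Condition $(\mathrm P_s)$ means that for every $R>0$ there is a pair $(f,T)$, admissible for \eqref{model}, such that
\[
[\re V^1(T)]_s>R\,[f]_s>0,
\]
and such that $f$ has mean zero if $s\le0$.
\end{dfn}

\begin{prop}\label{transfer}
If $s<s_c$ and $(\mathrm P_s)$ holds, then there are solutions satisfying \eqref{ratio} with $\sigma=s$.
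\end{prop}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit cube, and an integer $m>\max(\frac d2,s)$. Given $R$, take $(f,T)$ as in $(\mathrm P_s)$.

We first pass to $\R^d$. For $0<\delta<1$, let $E_\delta$ be $H^m(\R^d)$ with the norm $\|\widehat g\|_{L^1}+\delta^{d/2}\|g\|_{H^m}$. This is an algebra, with a constant independent of $\delta$. If $B(x,X)$ is smooth, periodic in $x$, and compactly supported in $X$, its Fourier series in $x$ shows that $B(x,\delta x)$ is bounded in $E_\delta$ uniformly in $\delta$.

The function $W(t,x,X):=V^{\chi(X)}(t,x)$ is of this type, because $V^0=0$. Moreover, $w_\delta(t,x):=W(t,x,\delta x)$ solves \eqref{model} up to the error
\[
(2\delta\nabla_x\cdot\nabla_XW+\delta^2\Delta_XW)(t,x,\delta x),
\]
which is $O(\delta)$ in $E_\delta$. Put $f_\delta(x):=f(x)\chi_\delta(\delta x)$, where $\widehat{\chi_\delta}:=\bm1_{\{|\xi|\le\delta^{-1/2}\}}\widehat\chi$. Then $f_\delta-w_\delta(0)=O(\delta)$ in $E_\delta$. By Lemma \ref{stab}, for small $\delta$ the solution $h_\delta$ of \eqref{model} with datum $f_\delta$ exists on $[0,T]$, and $h_\delta-w_\delta=O(\delta)$ in $E_\delta$.

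The term of index $k$ in the Fourier series of $W$ contributes to $w_\delta$ a function whose Fourier transform concentrates at $k$. The tails of the series are uniformly small in $E_\delta$. Therefore, as $\delta\to0$,
\begin{align*}
\delta^d\int|\xi|^{2s}|\widehat{f_\delta}|^2d\xi&\to\|\chi\|_{L^2}^2[f]_s^2,\\
\delta^d\int_{|\xi|\ge\frac1{2\ell}}|\xi|^{2s}|\mathcal F[\re h_\delta(T)]|^2d\xi&\to\int[\re V^{\chi(X)}(T)]_s^2\,dX\ge[\re V^1(T)]_s^2.
\end{align*}
In the first limit, the mean of $f$ contributes $o(1)$ if $s>0$, and the spectrum of $f_\delta$ avoids a fixed neighborhood of the origin if $s\le0$. Fix $\delta$ so that the quotient of the second left-hand side by the first exceeds $R^2\|\chi\|_{L^2}^{-2}$.

We next rescale. The function $v_\lambda(t,x)=\lambda^{\frac2{p-1}}h^\lambda(\lambda^2t,\lambda x)$ solves \eqref{Sch} if and only if $h^\lambda$ solves \eqref{abs} with
\[
G(h)=-\tfrac1{2\lambda^2}h+\tfrac1{4\lambda^2}(\tfrac12-\lambda^2\Delta)^{-1}\re h+\omega(\lambda D)(\re h)^p.
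\]
As $\lambda\to\infty$, the linear terms tend to zero in operator norm, and $\omega(\lambda D)\to1$ uniformly on compact subsets of $H^m$. By Lemma \ref{stab}, the solution $h^\lambda$ with datum $f_\delta$ converges to $h_\delta$ in $C([0,T];H^m)$. We have
\[
\|v_\lambda(\lambda^{-2}t)\|_{H^s}=\lambda^{s-s_c}\big\|(\lambda^{-2}+|\xi|^2)^{s/2}\mathcal F[h^\lambda(t)]\big\|_{L^2},
\]
and likewise for the real parts. Hence $\|v_\lambda(0)\|_{H^s}\to0$ and
\[
\liminf_{\lambda\to\infty}\frac{\|\re v_\lambda(\lambda^{-2}T)\|_{H^s}}{\|v_\lambda(0)\|_{H^s}}\ge\frac R{\|\chi\|_{L^2}}.
\]
Taking $R=k$ and then $\lambda$ large gives \eqref{ratio}.
\end{proof}

\section{Proof of Theorem \ref{IP} for the non-exceptional pairs}

By Propositions \ref{copies} and \ref{transfer}, it is enough to prove the following.

\begin{prop}\label{periodic}
If $(d,p)\ne(1,2)$, then $(\mathrm P_s)$ holds for every $s\in\R$.
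\end{prop}

We prepare two lemmas in one space dimension. The first rests on the virial identity familiar from blow-up proofs such as \cite{Sac}.

\begin{lem}\label{virial}
Let $q\in\{2,3,4\}$. There is $C>0$ such that, for every $R$, the equation $i\partial_tY+\partial_x^2Y=-(\re Y)^q$ has an admissible pair $(g,T)$, with $g$ of period $2\pi$ and mean zero, satisfying $0<[g]_0\le C$ and $[\re Y^1(T)]_0>R$.
\end{lem}

\begin{proof}
Write $Y=y+iw$, so that $y_t=-w_{xx}$ and $w_t=y_{xx}+y^q$. The mean of $y$ and the energy
\[
\mathcal E=\int_0^{2\pi}\Big(\frac12y_x^2+\frac12w_x^2-\frac{y^{q+1}}{q+1}\Big)dx
\]
are conserved. Let $g_*=b(\cos x+\cos2x)$ with $b>0$. Then $\int g_*^{q+1}>0$, so we can fix $b$ with $\mathcal E(g_*)<0$. Let $Y^\rho$ have datum $\rho g_*$, and let $T^*>0$ be the supremum of the $T$ for which $(g_*,T)$ is admissible.

Suppose that the conclusion fails for $C=[g_*]_0$ and some $R$. Each pair $(\rho g_*,t)$ with $0<t<T^*$ is admissible, so $[\re Y^\rho(t)]_0\le R$ for all $\rho\in[0,1]$ and $t<T^*$. Since $y$ has mean zero,
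\[
\int|y|^{q+1}dx\lesssim\|y\|_{L^2}^{\frac{q+3}2}\|y_x\|_{L^2}^{\frac{q-1}2},\qquad\frac{q-1}2<2.
\]
Conservation of energy now bounds $\|\partial_xY^\rho(t)\|_{L^2}$ uniformly in $\rho$ and $t$. The mean of $w$ has bounded time derivative. The local theory in $H^1$ therefore forces $T^*=\infty$.

For $\rho=1$, the quantity $|\int yw\,dx|\le\|y\|_{L^2}\|w_x\|_{L^2}$ is thus bounded on $[0,\infty)$. This contradicts
\[
\frac d{dt}\int yw\,dx=\frac{q+3}2\|w_x\|_{L^2}^2+\frac{q-1}2\|y_x\|_{L^2}^2-(q+1)\mathcal E\ge-(q+1)\mathcal E>0.\qedhere
\]
\end{proof}

The second lemma describes the effect of a fast wave on the low frequencies.

\begin{lem}\label{average}
Let $a$ and $g$ be trigonometric polynomials of period $2\pi$, with $a$ real. Put
\[
F_\rho(y):=\Av_{\psi,\theta}\,(y+\rho a(\psi)\cos\theta)^p,\qquad f_\ell(x):=g(x)+a(x/\ell)e^{i\ell^2x}.
\]
Suppose that for every $\rho\in[0,1]$ the solution of
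\begin{equation}\label{eff}
i\partial_tY^\rho+\partial_x^2Y^\rho=-F_\rho(\re Y^\rho),\qquad Y^\rho(0)=\rho g
\end{equation}
exists on $[0,T]$. Then $(f_\ell,T)$ is admissible for \eqref{model} for all large $\ell\in\mathbb N$, and the corresponding solutions satisfy
\[
\liminf_{\ell\to\infty}\,[\re V_\ell^1(T)]_s\ge[\re Y^1(T)]_s\qquad(s\in\R).
\]
\end{lem}

\begin{proof}
All estimates below are uniform in $\rho$, which we drop from $Y^\rho$. By the binomial theorem, there is a real polynomial $H$ with
\[
\Av_\theta\big[(y+\re(Ae^{i\theta}))^pe^{-i\theta}\big]=A\,H(y,|A|^2)\qquad(y\in\R,\ A\in\mathbb C).
\]
Define the following smooth functions, which do not depend on $\ell$:
\begin{align*}
A(t,\psi)&:=\rho a(\psi)\exp\Big(i\int_0^t\Av_xH\big(\re Y(t',x),\rho^2a(\psi)^2\big)\,dt'\Big),\\
\Gamma(t,x,\psi,\theta)&:=\big(\re Y(t,x)+\re(A(t,\psi)e^{i\theta})\big)^p=\sum_{j,m,k\in\mathbb Z}\Gamma_{jmk}(t)e^{i(jx+m\psi+k\theta)}.
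\end{align*}
Since $|A|=\rho|a|$, the terms with $(m,k)=(0,0)$ add up to $F_\rho(\re Y)$. Those with $(j,k)=(0,1)$ add up to $-i\partial_tA\,e^{i\theta}$.

Now substitute $\psi=x/\ell-2\ell t$ and $\theta=\ell^2x-\ell^4t$, and put $w_\ell:=Y+Ae^{i\theta}$. Then $w_\ell(0)=\rho f_\ell$, $w_\ell$ is bounded in $\mathcal A$, and
\[
(i\partial_t+\partial_x^2)w_\ell+(\re w_\ell)^p=\ell^{-2}\partial_\psi^2A\,e^{i\theta}+{\sum}'\,\Gamma_{jmk}(t)e^{i(jx+m\psi+k\theta)},
\]
where $\sum'$ omits the two families above. The first term on the right is $O(\ell^{-2})$ in $\mathcal A$. The Duhamel integral of a term of $\sum'$ has $\mathcal A$ norm
\[
\Big|\int_0^te^{it'\Omega}\Gamma_{jmk}(t')\,dt'\Big|\lesssim_T\lr\Omega^{-1}\|\Gamma_{jmk}\|_{C^1([0,T])},
\]
where
\[
\Omega=(k^2-k)\ell^4+2kj\ell^2+2(k-1)m\ell+(j+m/\ell)^2.
\]
For each index in $\sum'$ we have $|\Omega|\to\infty$ as $\ell\to\infty$. Also $\sum\sup_\rho\|\Gamma_{jmk}\|_{C^1}<\infty$. By dominated convergence and Lemma \ref{stab}, $V_\ell^\rho$ exists on $[0,T]$ for large $\ell$, and $V_\ell^\rho-w_\ell\to0$ in $\mathcal A$.

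In particular, at each fixed integer frequency, the Fourier coefficient of $\re V_\ell^1(T)$ converges to that of $\re Y^1(T)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{periodic}]
We distinguish four cases.

\emph{Case 1: $s>0$.} Let $f=c+\eta\cos x_1$, where $c>0$ and $pc^{p-1}=2$. For $\eta=0$ the solutions $V^\rho=\rho c+it(\rho c)^p$ are global. Hence, for any $T$, the pair $(f,T)$ is admissible when $\eta$ is small. The derivative of $\re V^1$ in $\eta$ at $\eta=0$ solves
\begin{equation}\label{lin}
y_{tt}+\partial_{x_1}^4y+2\partial_{x_1}^2y=0,\qquad y(0)=\cos x_1,\quad y_t(0)=0,
\end{equation}
so it equals $\cosh t\cos x_1$. Thus $[\re V^1(T)]_s/[f]_s\to\cosh T$ as $\eta\to0$, and $T$ is arbitrary.

\emph{Case 2: $s<0$ and $p$ is even.} For a large integer $N$, put
\[
(\Sigma,j):=\begin{cases}(\{Ne_1+e_2,\,Ne_1-e_2\},\ 2e_2),&d\ge2,\\(\{\pm N,\,\pm(N+1)\},\ 2),&d=1,\ p\ge4,\end{cases}
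\qquad z:=\sum_{k\in\Sigma}e^{i(k\cdot x-|k|^2t)}.
\]
Let $f=\eta z(0)$. By contraction in $\mathcal A$, for small $\eta>0$ the pair $(f,1)$ is admissible and $V^1=\eta z+O(\eta^p)$ in $\mathcal A$, uniformly in $N$.

The Fourier coefficient of $(\re z)^p$ at $j$ has the form $\sum_mc_me^{imt}$ with $c_m\ge0$. We claim that $c_0\ge2^{-p}$. Indeed,
\[
2e_2=(Ne_1+e_2)-(Ne_1-e_2),\qquad2=(N+1)-N+(-N)-(-N-1),
\]
and in both identities the corresponding signed sum of the squares vanishes. The remaining factors can be taken in conjugate pairs.

Let $U=\re V^1$, and let $y(t)$ be its Fourier coefficient at $j$. Then $y''+16y=4(U^p)_j$ and $y(0)=y'(0)=0$. Take a real even $\beta\in C_c^\infty((-1,1))$ with $\widehat\beta\ge0$ and $\int_0^1\beta=1$. We obtain
\[
\re\int_0^1y\,(\beta''+16\beta)\,dt=4\re\int_0^1\beta\,(U^p)_j\,dt\ge4c_0\eta^p-C\eta^{2p-1}.
\]
Fix $\eta$ small. Then $[U(T)]_s\gtrsim\eta^p$ for some $T\in(0,1]$, whereas $[f]_s\sim\eta N^s\to0$.

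\emph{Case 3: $s=0$ and $p\le4$.} Apply Lemma \ref{virial} with $q=p$.

\emph{Case 4: $s<0$ and $p$ is odd, or $s=0$ and $p\ge5$.} Let $(q,\gamma)=(1,2)$ if $p$ is odd, and $(q,\gamma)=(2,1)$ if $p$ is even. Then $P:=p-q$ is a positive even integer, and $P\ge4$ if $s=0$.

Given $R$, the equation $i\partial_tZ+\partial_x^2Z=-\gamma(\re Z)^q$ has an admissible pair $(g,T)$, with $g$ of period $2\pi$ and mean zero, such that
\[
0<[g]_s\le C,\qquad[\re Z^1(T)]_s>R,
\]
where $C$ is independent of $R$. For $q=1$ this follows from \eqref{lin}. For $q=2$ we have $s=0$, and it is Lemma \ref{virial}. Moreover, the problems
\begin{equation}\label{limit}
i\partial_tZ+\partial_x^2Z=-\gamma\rho^P(\re Z)^q,\qquad Z(0)=\rho g,\qquad0\le\rho\le1,
\end{equation}
have solutions on $[0,T]$ which are uniformly bounded in $H^1$. This is clear for $q=1$. For $q=2$ and $\rho>0$, the solution is $\rho^{-P}Z^{\rho^{P+1}}=O(\rho)$.

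Write $M_r:=\Av a^r$ and $\nu_r:=\Av\cos^r$. For $0<\mu<1$, choose a real trigonometric polynomial $a$ with
\[
\tbinom pq\nu_PM_P=\gamma\mu^{1-q},\qquad M_r\le\mu^2\quad\text{for even $r$ with }2\le r<P.
\]
A multiple of the Dirichlet kernel $D_n$ with $n$ large will do. Indeed, $\Av D_n^r\sim n^{r-1}$ for even $r\ge2$, so that $M_r\sim_\mu n^{r/P-1}$ once $M_P$ is prescribed.

Since $F_\rho(y)=\sum_{r\text{ even}}\binom pr\nu_r\rho^rM_ry^{p-r}$, we have
\[
\mu^{-1}F_\rho(\mu y)=C_{\rho,\mu}+\gamma\rho^Py^q+Q_{\rho,\mu}(y).
\]
Here $C_{\rho,\mu}$ is a real constant, and $Q_{\rho,\mu}$ is a polynomial of degree $p$ with coefficients $O(\mu^2)$. The substitution $Y^\rho=\mu(Z+itC_{\rho,\mu})$ turns \eqref{eff}, with $\mu g$ in place of $g$, into \eqref{limit} perturbed by $Q_{\rho,\mu}(\re Z)$. By Lemma \ref{stab}, we can fix $\mu$ so small that every $Y^\rho$ exists on $[0,T]$ and $[\re Y^1(T)]_s>\mu R$.

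Now apply Lemma \ref{average} to $f_\ell=\mu g+a(x/\ell)e^{i\ell^2x}$. For large $\ell$ this function has mean zero, the pair $(f_\ell,T)$ is admissible, and $[\re V_\ell^1(T)]_s>\mu R$. On the other hand,
\[
\lim_{\ell\to\infty}[f_\ell]_s^2=\begin{cases}\mu^2[g]_s^2,&s<0,\\\mu^2[g]_0^2+M_2,&s=0,\end{cases}
\]
which is at most $\mu^2(C^2+1)$. As $R$ is arbitrary, $(\mathrm P_s)$ follows.
\end{proof}

\section{Proof of Theorem \ref{WP}}

In this section $(d,p)$ is $(2,2)$, $(3,2)$, or $(1,4)$, so that $s_*=-\frac1{2p}$. Let $\widetilde u$ denote the space-time Fourier transform, put
\[
\|u\|_{X^{s,b}}:=\|\lr\xi^s\lr{\tau+|\xi|^2}^b\widetilde u\|_{L^2},
\]
and let $X_T^{s,b}$ be the space of restrictions to $[0,T]$. We write $P_1$ for the projection onto $|\xi|\le1$, and $P_N$ for that onto $N/2<|\xi|\le N$ when $N\ge2$ is dyadic.

We recall some standard facts (see \cite{Bou98,GTV,KTV,Tao06}). Let $b>\frac12$.
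\begin{itemize}
\item[(a)] If $d=1$, then $\|u\|_{L^6}\lesssim\|u\|_{X^{0,b}}$. If the spectra of $u$ and $v$ are at distance at least $\lambda$, then $\|uv\|_{L^2}\lesssim\lambda^{-1/2}\|u\|_{X^{0,b}}\|v\|_{X^{0,b}}$.
\item[(b)] If $d\ge2$ and $K\le N$, then $\|P_Ku\,P_Nv\|_{L^2}\lesssim K^{\frac{d-1}2}N^{-\frac12}\|u\|_{X^{0,b}}\|v\|_{X^{0,b}}$.
\item[(c)] If $d\ge2$, the spectrum of $u$ lies in a cube of side $K$, and $|\tau+|\xi|^2|\le L$ on the support of $\widetilde u$, then $\|u\|_{L^4}\lesssim K^{\frac{d-2}4}L^{\frac12}\|u\|_{L^2}$.
\item[(d)] Let $0\le b'<\frac12$. Multiplication by $\bm1_I(t)$ is bounded on $X^{s,b'}$, uniformly over intervals $I$. If also $b+b'<1$ and $T\le1$, then
\[
\Big\|\int_0^tS(t-t')F(t')\,dt'\Big\|_{X_T^{s,b}}\lesssim T^{1-b-b'}\|F\|_{X_T^{s,-b'}}.
\]
\end{itemize}

\begin{lem}\label{dyadic}
Let $u_j=P_{N_j}u_j$ for $0\le j\le p$, and put $N=\max N_j$, $K=\min N_j$. Let each $u_j^*$ be $u_j$ or $\overline{u_j}$, and set $J_I:=\int_I\int_{\R^d}\prod_ju_j^*\,dx\,dt$. Let $0<\kappa<1$. Then, for every $b>\frac12$ and uniformly over intervals $I\subset\R$,
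\begin{equation}\label{J1}
|J_I|\lesssim N^{-\frac12}K^\kappa\prod_j\|u_j\|_{X^{0,b}}.
\end{equation}
Moreover, there is $b'\in(0,\frac12)$, depending on $\kappa$, such that
\begin{equation}\label{J2}
|J_\R|\lesssim N^{-\frac12+\kappa}\prod_j\|u_j\|_{X^{0,b'}}.
\end{equation}
\end{lem}

\begin{proof}
Put $b_0=\frac12-\frac1{p+1}$. The H\"older and Bernstein inequalities and the embedding $X^{0,b_0}\subset L_t^{p+1}L_x^2$ give $|J_I|\lesssim N^C\prod\|u_j\|_{X^{0,b_0}}$. Interpolating this with \eqref{J1}, used with $\kappa/2$ and with $b$ close to $\frac12$, yields \eqref{J2}. It remains to prove \eqref{J1}, and we may assume $N\ge2$. Let $\epsilon_j=1$ if $u_j^*=u_j$, and $\epsilon_j=-1$ otherwise.

\emph{The quartic case.} Split each $u_j$ into $O(1)$ pieces with spectra in intervals of length $N/100$. Five pieces contribute only if their spectra contain points with $\sum\epsilon_j\xi_j=0$. One of these points has modulus at least $N/2$. Since $\sum\epsilon_j$ is odd, the other four cannot all lie within $N/10$ of it. Thus two of the spectra are at least $N/20$ apart. By (a), we may put the product of these two pieces in $L^2$ and the other three in $L^6$. This gives \eqref{J1}.

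\emph{The quadratic case.} We may assume that $K=N_0\le N_1\le N_2=N$ and $N_1\ge N/4$. By (b) and $d\le3$,
\begin{equation}\label{J3}
|J_\R|\lesssim KN^{-\frac12}\|u_0\|_{X^{0,b}}\|u_1\|_{X^{0,b}}\|u_2\|_{L^2}.
\end{equation}
We claim that also
\begin{equation}\label{J4}
|J_\R|\lesssim N^{-\frac12}\prod_j\|u_j\|_{X^{0,b}}.
\end{equation}
Granting this, interpolation in $u_2$ gives the factor $K^\kappa N^{-1/2}$ with $u_2$ measured in $X^{0,(1-\kappa)b}$. We may take $b$ so close to $\frac12$ that $(1-\kappa)b<\frac12$. Replacing $u_2$ by $\bm1_Iu_2$ and using (d), we obtain \eqref{J1}.

For $K=1$, \eqref{J4} follows from \eqref{J3}. For $K\ge2$, it follows by dyadic summation from
\begin{equation}\label{J5}
|J_\R|\lesssim N^{-\frac12}K^{\frac{d-3}2}\prod_jL_j^{\frac12}\|u_j\|_{L^2},
\end{equation}
where $|\tau+|\xi|^2|\le L_j$ on the support of $\widetilde{u_j}$. Estimates of this Loomis--Whitney type are known (see \cite[\S11]{Tao01} and \cite{BHT}); we include a proof for completeness.

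Decompose the spectra into cubes $Q_j$ of side $cK$, with $c$ small. There are $O(1)$ cubes $Q_0$, and for each of them $Q_1$ and $Q_2$ determine one another up to $O(1)$ choices. By the Cauchy--Schwarz inequality, it suffices to treat a single triple of cubes.

If $\max L_j\ge NK/100$, put the factor with the largest $L_j$ in $L^2$ and apply (c) to the other two. This gives \eqref{J5}.

Otherwise, if $J_\R\ne0$, the spectra contain points with $\sum\epsilon_j\xi_j=0$ and $|\sum\epsilon_j|\xi_j|^2|\le3NK/100$. The signs cannot all agree. Hence these points are, in some order, $\alpha$, $\beta$, and $\alpha+\beta$, with $2|\alpha\cdot\beta|\le3NK/100$ and $|\alpha||\beta|\ge NK/16$. They span a triangle of area $\frac12|\alpha\wedge\beta|\gtrsim NK$. Moving the vertices within the cubes changes the area by $O(cNK)$. So, for small $c$,
\begin{equation}\label{trans}
|(\xi_1'-\xi_0')\wedge(\xi_2'-\xi_0')|\gtrsim NK\qquad\text{for all }\xi_j'\in Q_j.
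\end{equation}

The function $F_j(\tau,\xi):=|\widetilde{u_j}(\epsilon_j\tau,\epsilon_j\xi)|$ is supported in
\[
S_j:=\{(\tau,\xi):\epsilon_j\xi\in Q_j,\ |\tau+\epsilon_j|\xi|^2|\le L_j\}.
\]
By the Cauchy--Schwarz inequality, $(F_1*F_2)^2\le(F_1^2*\bm1_{S_2})(\bm1_{S_1}*F_2^2)$. Integrating over $-S_0$, we get
\[
|J_\R|^2\lesssim\prod_j\|u_j\|_{L^2}^2\ \sup_{z_1,z_2\in\R^{1+d}}\big|(-S_0)\cap(z_2+S_1)\cap(z_1+S_2)\big|.
\]
On this intersection, three quadratic polynomials $\phi_j(\tau,\xi)$ satisfy $|\phi_j|\le L_j$, and their gradients have the form $(1,2\xi_j')$ with $\xi_j'\in Q_j$. By \eqref{trans}, at each point the Jacobian of $(\phi_0,\phi_1,\phi_2)$ with respect to $\tau$ and some two components of $\xi$ has size $\gtrsim NK$. Split the set according to this pair of components. If $d=3$, fix the remaining component, which ranges over an interval of length $cK$. By B\'ezout's theorem, each value of $(\phi_0,\phi_1,\phi_2)$ has at most eight nondegenerate preimages. The area formula therefore bounds the measure by $CL_0L_1L_2K^{d-2}/(NK)$, which proves \eqref{J5}.
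\end{proof}

Fix $s\in[-\frac1{2p},0)$, and put $s':=s/2>s$. Let $b'$ be given by \eqref{J2} with $\kappa=\frac1{8p}$. Define
\[
\mathcal I[f_1,\dots,f_p](t):=i\int_0^tS(t-t')\,\omega(D)\prod_{j=1}^p\re S(t')f_j\,dt'.
\]

\begin{lem}\label{multi}
The following estimates hold for smooth functions, so that both multilinear maps extend by density:
\begin{gather}
\Big\|\prod_{j=1}^p\re v_j\Big\|_{X^{s',-b'}}\lesssim\|v_1\|_{X^{s',b'}}\prod_{j=2}^p\|v_j\|_{X^{s,b'}},\label{N1}\\
\|\mathcal I[f_1,\dots,f_p]\|_{C([0,1];H^{s'})\cap X_1^{s',b'}}\lesssim\prod_{j=1}^p\|f_j\|_{H^s}.\label{N2}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{N1}, pair the product with a function in $X^{-s',b'}$ and decompose dyadically. By \eqref{J2}, each block carries the factor
\[
N^{-\frac12+\frac1{8p}}N_0^{s'}N_1^{-s'}\prod_{j=2}^pN_j^{-s}\le N^{-\frac12+\frac1{8p}+(p-\frac12)\frac1{2p}}=N^{-\frac1{8p}},
\]
which is summable over all $N_0,\dots,N_p$.

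For \eqref{N2}, take $\zeta\in C_c^\infty((-2,2))$ real and equal to $1$ on $[-1,1]$. Put $F:=\omega(D)\prod\re(\zeta(t)S(t)f_j)$ and $b_1:=1-b'>\frac12$. Apply \eqref{J1} with $\kappa=|s'|/2$. Since $K\le N_0$, the sum over $N_0$ converges. With $N_+:=\max_{j\ge1}N_j$, we obtain
\begin{align*}
\Big|\int_I\int F\,\overline w\,dx\,dt\Big|&\lesssim\|w\|_{X^{-s',b_1}}\sum_{N_+}\prod_{j=1}^p\sum_{N_j\le N_+}\Big(\frac{N_j}{N_+}\Big)^{\frac1{2p}}\|P_{N_j}f_j\|_{H^s}\\
&\lesssim\|w\|_{X^{-s',b_1}}\prod_{j=1}^p\|f_j\|_{H^s}.
\end{align*}
The last step uses the H\"older and Young inequalities and $\ell^2\subset\ell^p$.

The choice $I=\R$ bounds $F$ in $X^{s',b'-1}$. The choice $w(t')=\zeta(t'/2)S(t')g$, with $I$ the interval between $0$ and $t$, bounds $h(t):=i\int_0^tS(t-t')F(t')\,dt'$ in $H^{s'}$ for $|t|\le2$. Finally, $(i\partial_t-\Lambda)(\zeta h)=i\zeta'h-\zeta F$, whence
\[
\|\zeta h\|_{X^{s',b'}}\lesssim\|\zeta h\|_{L_t^2H^{s'}}+\|i\zeta'h-\zeta F\|_{X^{s',b'-1}}\lesssim\prod_j\|f_j\|_{H^s}.\qedhere
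\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
In the spirit of \cite{Bou96}, we subtract the roughest terms and solve for a smoother remainder. Let $\|v_0\|_{H^s}<M$, and write
\[
v=z+z_p+r,\qquad z:=S(t)v_0,\qquad z_p:=\mathcal I[v_0,\dots,v_0].
\]
Equation \eqref{Sch} becomes
\[
r=\Phi(r):=i\int_0^tS(t-t')\Big\{\tfrac14\Lambda^{-1}\re v+\omega(D)\big((\re v)^p-(\re z)^p\big)\Big\}dt'.
\]
Every term in the expansion of $(\re v)^p-(\re z)^p$ has a factor $\re(z_p+r)$. Fix $b\in(\frac12,1-b')$, and put $B:=\|z_p+r\|_{X_T^{s',b'}}$. By (d) and Lemma \ref{multi},
\begin{gather*}
\|\Phi(r)\|_{X_T^{s',b}}\lesssim T^{1-b-b'}\big\{\|v_0\|_{H^{s'-2}}+(1+M+B)^{p-1}B\big\},\\
B\lesssim\|v_0\|_{H^s}^p+\|r\|_{X_T^{s',b}}.
\end{gather*}
Multilinearity gives the corresponding estimates for differences in $r$ and in $v_0$. Hence $\Phi$ is a contraction of the unit ball of $X_T^{s',b}$ for some $T=T(M)$. The map $v_0\mapsto v\in C([0,T];H^s)$ is Lipschitz, and
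\begin{equation}\label{rem}
\|v-z\|_{X_T^{s',b'}}\lesssim_M\|v_0\|_{H^{s'-2}}+\|v_0\|_{H^s}^p.
\end{equation}

Since $\Phi$ is a bounded real polynomial in $(v_0,r)$, the implicit function theorem shows that $v_0\mapsto r$ is smooth. This map commutes with spatial translations. If $v_0$ lies in every $H^m$, then $y\mapsto v_0(\cdot+y)$ is smooth with values in $H^s$, so all spatial derivatives of $r$ belong to $X_T^{s',b}$. Thus $v$ is the smooth solution with datum $v_0$.
\end{proof}

\section{Proof of Theorem \ref{IP} for the exceptional pairs}

Let $(d,p)$ be exceptional. Take $a\ne0$ with $\widehat a$ smooth and supported in the unit ball, and put $a_t:=e^{it\Delta}a$. For large $N$, define
\[
\phi_N(x):=\begin{cases}N^{-s_*}e^{iNx_1}a(x),&p=2,\\N^{\frac38}e^{iNx}a(N^{\frac12}x),&p=4,\end{cases}\qquad z_N:=S(t)\phi_N.
\]
Then $\|\phi_N\|_{H^s}\sim N^{s-s_*}$ for every $s$. Given $T>0$, fix a real $\beta\in C^\infty([0,T])$ which vanishes near $T$ and has $\beta(0)=1$.

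\begin{lem}\label{lower}
There are real Schwartz functions $g_N$, bounded in $L^2$ and with spectra in a fixed ball, such that
\[
\int_0^T\int(\re z_N)^p\,\beta(t)\,\Delta g_N(x)\,dx\,dt
\]
has a nonzero limit as $N\to\infty$.
\end{lem}

\begin{proof}
For large $N$, only the multiple of $|z_N|^p$ in $(\re z_N)^p$ has spectrum meeting the fixed ball. It therefore suffices to study $\mathcal J_N:=\int_0^T\int|z_N|^p\beta\Delta g_N\,dx\,dt$. Below, $g$ is real and $\widehat g\in C_c^\infty$; such functions are dense in the real Schwartz space.

Let $p=2$ and $d=1$. Then $|z_N|^2=N|a_t(x-2Nt)|^2$. With $g_N=g$, dominated convergence gives
\[
\mathcal J_N=\int_0^{NT}\!\!\int|a_{\tau/N}(y)|^2\beta(\tau/N)\,g''(y+2\tau)\,dy\,d\tau\to-\frac12\int|a|^2g'\,dy,
\]
which is nonzero for a suitable $g$.

Let $p=2$ and $d=2,3$. Write $x=(x_1,x')$, and take $g_N(x)=N^{-1/2}g(x_1/N,x')$. Since $|z_N|^2=N^{1/2}|a_t(x-2Nte_1)|^2$,
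\[
\mathcal J_N\to\int_0^T\!\!\int\beta(t)|a_t(y)|^2(\Delta_{x'}g)(2t,y')\,dy\,dt=\int h\,\Delta_{x'}g\,dx,
\]
where $h(2t,y'):=\frac12\bm1_{[0,T]}(t)\beta(t)\int|a_t(y_1,y')|^2dy_1$. This is a nonzero $L^2$ function, so $\Delta_{x'}h\ne0$ as a distribution. Hence the limit is nonzero for some $g$.

Let $p=4$ and $d=1$. Then $|z_N|=N^{3/8}|a_{Nt}(N^{1/2}(x-2Nt))|$. With $g_N=g$,
\[
\mathcal J_N=\int_0^{NT}\!\!\int|a_\tau(y)|^4\beta(\tau/N)\,g''(2\tau+N^{-\frac12}y)\,dy\,d\tau.
\]
For $|y|\le4\tau$ and $N\ge16$, the integrand is $O(\lr\tau^{-3})$ by the decay of $g''$. For $|y|>4\tau$, it is $O(\lr y^{-4})$ by nonstationary phase. Therefore
\[
\mathcal J_N\to\int_0^\infty\|a_\tau\|_{L^4}^4\,g''(2\tau)\,d\tau.
\]
The bounded function $\bm1_{\{\tau>0\}}\|a_\tau\|_{L^4}^4$ is not affine, so the limit is nonzero for some $g$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{IP}]
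Let $s<s_*$. We may assume that $\sigma\le s$. Let $u_N$ be the real part of the solution of \eqref{Sch} with datum $\eta\phi_N$, where $0<\eta\le1$. We shall show that for every small $T>0$ there is $\eta$ such that these solutions are smooth on $[0,T]$ and
\begin{equation}\label{goal}
\liminf_{N\to\infty}\sup_{0\le t\le T}\|u_N(t)\|_{H^\sigma}>0.
\end{equation}
Since $\|\eta\phi_N\|_{H^s}\to0$, a diagonal choice of $T$ and $N$ then gives \eqref{ratio}, and Proposition \ref{copies} applies.

Suppose that $(\partial_t^2-\Delta+\Delta^2)w=-\Delta F$ and that the spectra of $w(0)$ and $\partial_tw(0)$ avoid the ball in Lemma \ref{lower}. Testing against $\beta g_N$ produces no boundary terms, and hence
\begin{equation}\label{test}
\Big|\int_0^T\int F\beta\Delta g_N\,dx\,dt\Big|\lesssim_{T,\sigma}\sup_{0\le t\le T}\|w(t)\|_{H^\sigma}.
\end{equation}

First let $(d,p)\ne(1,2)$. By Theorem \ref{WP} at the index $s_*$, the solutions are smooth on an interval independent of $N$ and $\eta$. Put $s'=s_*/2$. The functions $\bm1_{[0,T]}\beta\Delta g_N$ are bounded in $X^{-s',b'}$. By \eqref{N1} and \eqref{rem},
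\[
\Big|\int_0^T\int\big(u_N^p-\eta^p(\re z_N)^p\big)\beta\Delta g_N\,dx\,dt\Big|\lesssim_T\eta^{p-1}\big(\eta^p+\|\phi_N\|_{H^{s'-2}}\big)=\eta^{2p-1}+o(1).
\]
Apply \eqref{test} with $w=u_N$ and $F=u_N^p$. By Lemma \ref{lower}, the left-hand side of \eqref{goal} is at least $c\eta^p-C\eta^{2p-1}$, which is positive for small $\eta$.

Now let $(d,p)=(1,2)$. Kishimoto \cite[Theorem 1.1 (I) and \S2]{Kis13} constructs the solutions with small data in $H^{-1/2}$ on a fixed interval $[0,T_0]$, by a contraction which is a bounded polynomial of degree two. The flow map is therefore real analytic near the origin, with values in $C([0,T_0];H^{-1/2})$. As at the end of \S4, it preserves smoothness (see also \cite[\S2]{CS}). For $T\le T_0$, we thus have
\[
u_N=\eta u_N^{(1)}+\eta^2u_N^{(2)}+O(\eta^3)\qquad\text{in }C([0,T];H^{-1/2}),
\]
uniformly in $N$. Here $u_N^{(1)}$ solves the linear equation, and $u_N^{(2)}$ has zero data and solves
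\[
(\partial_t^2-\partial_x^2+\partial_x^4)u_N^{(2)}=-\partial_x^2(u_N^{(1)})^2.
\]
The spectrum of $u_N^{(1)}$ lies in $\{|\xi|\ge N-1\}$, where $\Lambda^{-1}=O(N^{-2})$. Hence $\|u_N^{(1)}-\re z_N\|_{L_x^2}\lesssim N^{-3/2}$ on $[0,T]$. It follows that $\|u_N^{(1)}\|_{H^\sigma}\to0$ and that $(u_N^{(1)})^2-(\re z_N)^2=O(N^{-1})$ in $L_x^1$. Apply \eqref{test} with $w=u_N^{(2)}$. By Lemma \ref{lower}, the left-hand side of \eqref{goal} is at least $c\eta^2-C\eta^3$, which is positive for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
In view of Theorem \ref{IP}, it remains to check local well-posedness for $s\ge s_*$, since this excludes norm inflation.

If $s<0$, then $(d,p)$ is exceptional, and we use Theorem \ref{WP} or \cite[Theorem 1.1]{Kis13}. If $s\ge0$, then $s\ge\max(s_c,0)$. In this range the Strichartz contraction argument for Schr\"odinger equations with polynomial nonlinearity \cite{CW,Kat} gives local well-posedness. It applies to \eqref{Sch} because $\Lambda^{-1}$ and $\omega(D)=1-\frac12\Lambda^{-1}$ are convolutions with finite measures (compare \cite{Far}).
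\end{proof}

\begin{rmk}
The same proofs apply to $i\partial_tv+\partial_x^2v=|v|^4$ on $\R$. Proposition \ref{copies} holds with $v$ in place of $\re v$, and Lemma \ref{dyadic} covers every quartic monomial. Testing the equation against $\beta g''$ leads to the integral $\mathcal J_N$ in the proof of Lemma \ref{lower}. This equation is therefore locally well-posed in $H^{-1/8}(\R)$, and it exhibits norm inflation at every datum for $s<-\frac18$. Norm inflation for $-\frac16\le s<-\frac18$ was left open in \cite[Remark 1.2 (iii)]{Kis19}.
\end{rmk}

\end{document}
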